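# The center of the deformed Virasoro and W-algebras at all values of the parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the center of the deformed Virasoro algebra $\mathrm{Vir}_{p,q}$, completed with respect to its smooth modules, for all finite $q$ and $t=q/p$ at which the algebra is defined. Each of $q$ and $t$ that is a root of unity contributes one series of central elements, and these series generate the center. If only one parameter is a root of unity, the generators are free. If both are, the only relation equates the discriminants of two periodic difference operators. We prove the corresponding result for the deformed $\mathcal W$-algebra of $\mathfrak{sl}_r$, for every $r$.

## 1. Introduction

The deformed Virasoro algebra [7,11] and the deformed $\mathcal W$-algebras [1,5,8] depend on two parameters, $q$ and $t$. Like quantum groups, they acquire a large center when a parameter becomes a root of unity.

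Bouwknegt and Pilch [2] studied $\mathrm{Vir}_{p,q}$ for $q$ a primitive $N$-th root of unity. For generic $t$ they obtained singular vectors from a regularized product of $N$ currents. Their main result, [2, Theorem 4.18], describes the center in the limit $t\to\infty$ in terms of $N$-th powers of the modes. In [3, Theorem 5.1] they gave an explicit construction of the center of $\mathcal W_{q,t}[\mathfrak g]$ when one parameter is a root of unity, under an assumption on the generators that is known for $\mathfrak{sl}_r$. The central series used below are thus due to them. We know of no earlier proof that these series exhaust the center at finite $t$, and of no description of the center when both parameters are roots of unity.

In this paper we find a basis and a presentation of the center for every value of $(q,t)$ at which the algebra is defined, with no genericity assumption. The center is trivial if neither parameter is a root of unity, and it is a completed polynomial algebra if exactly one is. If $q$ and $t$ have finite orders $N$ and $N'$, it has a topological basis whose leading terms are the monomials $\prod_aT_a^{k_a}$ with all $k_a\in N\mathbb Z_{\ge0}+N'\mathbb Z_{\ge0}$.

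The main step is to replace Verma modules by the universal modules generated by a vector that is killed by $T_a$ for $a>n$. These embed in Fock spaces with zero mode $uz^{-n}$, where their singular vectors can be counted by a partition identity of Holroyd [9]. Letting $n$ grow gives the center. This last passage is modelled on the proof of the Feigin–Frenkel theorem at the critical level [4,6], and our use of the highest power of $u$ extends an argument of [2, Section 3].

Section 2 defines the completed algebra and constructs the universal modules. Section 3 constructs the central elements, and Section 4 determines the center of $\mathrm{Vir}_{p,q}$. Section 5 treats $\mathfrak{sl}_r$, and Section 6 lists what remains open.

## 2. The deformed Virasoro algebra and its smooth modules

### 2.1. Definition

Let $q,t\in\mathbb C^\times$ and $p=q/t$. As in [2], we assume that $p$ is not a root of $-1$, and we call such parameters *admissible*. Put

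$$\kappa_m=\frac{(1-q^m)(1-t^{-m})}{1+p^m},\qquad f(x)=\sum_{l\ge0}f_lx^l=\exp\Big(\sum_{m\ge1}\frac{\kappa_mx^m}{m}\Big),\tag{2.1}$$

$$S(x)=f(x)f(px)=\frac{(1-qx)(1-t^{-1}x)}{(1-x)(1-px)}.\tag{2.2}$$

As rational functions, $S(x/p)=S(1/x)$. The algebra $\mathrm{Vir}_{p,q}$ has generators $T_a$, $a\in\mathbb Z$, and relations

$$\sum_{l\ge0}f_l\,(T_{a-l}T_{b+l}-T_{b-l}T_{a+l})=-(1-q)(1-t^{-1})\,\frac{p^a-p^{-a}}{1-p}\,\delta_{a+b,0}.\tag{2.3}$$

The fraction is a Laurent polynomial in $p$, so $p=1$ is allowed. We write $T(z)=\sum_aT_az^{-a}$.

The sums in (2.3) are infinite, so a completion is needed. A *smooth module* is a vector space with operators $T_a$ that satisfy (2.3), such that each vector is killed by $T_a$ for all large $a$. Let $U$ be the algebra of natural operators on smooth modules. An element of $U$ assigns a linear endomorphism to each smooth module, compatibly with all module homomorphisms. A series of elements of $U$ *converges* if only finitely many of its terms are nonzero on any given vector.

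Theorem 2.3 will identify $U$ with the usual completion by series of ordered monomials. Our subject is the center $Z$ of $U$. By naturality, $Z$ consists of the elements that commute with all $T_a$.

### 2.2. The free field realization

Let $F=\mathbb C[u^{\pm1},\alpha_{-1},\alpha_{-2},\dots]$, and put $\alpha_m=m\kappa_m\,\partial/\partial\alpha_{-m}$ for $m>0$. For an integer $n\ge0$ define

$$\Lambda_1(z)=uz^{-n}\exp\Big(\sum_{m>0}\frac{\alpha_{-m}}mz^m\Big)\exp\Big(-\sum_{m>0}\frac{\alpha_m}mz^{-m}\Big),\qquad \Lambda_2(z)={:}\Lambda_1(z/p)^{-1}{:}\,.\tag{2.4}$$

Then

$$f(w/z)\Lambda_i(z)\Lambda_j(w)=g_{ij}(w/z)\,{:}\Lambda_i(z)\Lambda_j(w){:}\,,\qquad g_{ij}(x)=\begin{cases}S(x/p)&i<j,\\ 1&i=j,\\ S(x)&i>j.\end{cases}\tag{2.5}$$

For $n=0$, the field $T(z)=\Lambda_1(z)+\Lambda_2(z)$ satisfies (2.3) by [2, Theorem 2.3]. The proof there uses only (2.5) and ${:}\Lambda_1(z)\Lambda_2(pz){:}=1$, so it applies to every $n$; the value $p=1$ follows by continuity. We call the resulting smooth module $F_n$. Let $v_n$ be its vector $1$, and let $V_n$ be the submodule generated by $v_n$. Note that $T_av_n=0$ for $a>n$.

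We use three gradings of $F_n$:

- the *weight* is the degree in $u$;
- the *level* gives $\alpha_{-m}$ degree $m$ and $u$ degree $0$;
- the *mode* gives $\alpha_{-m}$ degree $-m$ and $u$ degree $n$.

The operator $T_a$ shifts the mode by $a$. For $x\ne0$, let $\mathrm{top}(x)$ be the component of $x$ of highest weight. Write

$$\Lambda_1(z)v_n=\sum_{a\le n}\xi_az^{-a}.$$

Then $\xi_n=u$, and $\xi_{n-m}/u$ equals $\alpha_{-m}/m$ plus a polynomial in $\alpha_{-1},\dots,\alpha_{-m+1}$. Hence $R=\mathbb C[\xi_a:a\le n]$ is a polynomial ring, and $F=R[u^{-1}]$.

We order the monomials $\xi^A=\xi_{a_1}\cdots\xi_{a_k}$ as follows. The larger monomial is the one of larger weight. At equal weight it is the one with *smaller* $\sum a_i^2$. Remaining ties are broken lexicographically. This order is compatible with multiplication. If $\mathrm{top}(x)\in R$, we write $\mathrm{lm}(x)$ for its largest monomial.

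Only finitely many monomials of $R$ have a given mode and bounded weight. Successive subtraction of leading terms therefore gives the following principle.

$(*)$ *Let $X\subset F_n$ be a mode-graded subspace with $\mathrm{top}(x)\in R$ for all nonzero $x\in X$. A set of mode-homogeneous vectors in $X$ is a basis if each leading monomial of $X$ occurs in it exactly once.*

### 2.3. Universal modules

For $A=(a_1\le\dots\le a_k)$ we call $T_A=T_{a_1}\cdots T_{a_k}$ an *ordered monomial*. We write $A\le n$ if all entries of $A$ are at most $n$.

**Lemma 2.1.** *Let $v$ be a vector in a smooth module with $T_av=0$ for $a>n$. Then the submodule generated by $v$ is spanned by the $T_Av$ with $A\le n$.*

*Proof:* Consider a word $T_{a_1}\cdots T_{a_k}v$, and use induction on $k$. If $a_i>a_{i+1}$, solve (2.3) for $T_{a_i}T_{a_{i+1}}$. This expresses the word through finitely many nonzero words. Each of them is either shorter, or has the same indices $a_{i+2},\dots,a_k$ and a larger index in position $i+1$.

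There is no infinite chain of such replacements through nonzero words of length $k$. Along a chain, $a_k$ is nondecreasing and at most $n$, so it becomes constant. From then on $a_{k-1}$ is nondecreasing and, by smoothness, bounded, so it becomes constant too. Continuing, all indices become constant, which is impossible. By König's lemma the process ends in ordered words, and these vanish unless $a_k\le n$. □

**Lemma 2.2.** *For $A\le n$ we have $\mathrm{top}(T_Av_n)\in R$ and $\mathrm{lm}(T_Av_n)=\xi^A$, with coefficient $1$.*

*Proof:* The component of weight $k$ is a coefficient of

$$\Lambda_1(z_1)\cdots\Lambda_1(z_k)v_n=\prod_{i<j}f(z_j/z_i)^{-1}\prod_i\Big(\sum_b\xi_bz_i^{-b}\Big).$$

It is a combination of monomials $\xi^B$ with $B=A+\sum_{i<j}l_{ij}(e_j-e_i)$ and $l_{ij}\ge0$, where the $e_i$ are unit vectors. The term with all $l_{ij}=0$ is $\xi^A$. For every other term $B\ne A$, and

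$$|B|^2-|A|^2=2\sum_{i<j}l_{ij}(a_j-a_i)+|B-A|^2>0 .\qquad\square$$

**Theorem 2.3.**

*(i) The vectors $T_Av_n$, $A\le n$, form a basis of $V_n$, and $\mathrm{top}(x)\in R$ for all nonzero $x\in V_n$.*

*(ii) For $v$ as in Lemma 2.1, there is a unique homomorphism from $V_n$ that sends $v_n$ to $v$.*

*(iii) $U$ consists of the series $\sum_Ac_AT_A$ in which, for each $n$, only finitely many $A\le n$ occur. The coefficients are unique. An element of $U$ that kills every $v_n$ is zero.*

*Proof:* Part (i) follows from the two lemmas.

For (ii), let $v\in V$ and apply Lemma 2.1 to $(v_n,v)\in V_n\oplus V$. By (i), the submodule generated by this vector projects isomorphically onto $V_n$. It is therefore the graph of the required map.

By (ii), every vector of a smooth module is an image of some $v_n$. So the series in (iii) converge, and $x\in U$ is determined by the vectors $xv_n$. These vectors correspond under the homomorphisms

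$$\pi:V_{n+1}\to V_n,\qquad v_{n+1}\mapsto v_n .$$

The map $\pi$ kills the basis vectors that contain $T_{n+1}$ and preserves the others. Hence the coefficient of $T_Av_n$ in $xv_n$ is the same for all $n$ with $A\le n$, and this is $c_A$. □

These arguments work over any field $K$ of characteristic zero that contains the parameters. The next lemma allows us to specialize the parameters.

**Lemma 2.4.** *Let $O\subset K$ be a subring containing $\mathbb Q$, $p^{\pm1}$ and all $\kappa_m$. If $\sum_{A\le n}c_AT_Av_n$, as an element of $F$, has coefficients in $O$, then all $c_A$ lie in $O$.*

*Proof:* The $T_Av_n$ have coefficients in $O$, and the change of variables from $\alpha$ to $\xi$ is defined over $\mathbb Q$. If $\xi^A$ is the largest monomial with $c_A\ne0$, then $c_A$ is the coefficient of $\xi^A$ in the sum. Subtract $c_AT_Av_n$ and repeat. □

## 3. Central elements

Let $\omega\in\{q,t^{-1}\}$ be a primitive $N$-th root of unity, $N\ge1$. Put $\bar\Lambda_i(z)={:}\Lambda_i(\omega z)\cdots\Lambda_i(\omega^Nz){:}$. Since $\kappa_m=0$ for $N\mid m$, we have

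$$\bar\Lambda_1(z)=(-1)^{n(N-1)}u^Nz^{-nN}\exp\Big(\sum_{m>0}\frac{\alpha_{-Nm}}mz^{Nm}\Big),\qquad\bar\Lambda_2(z)=\bar\Lambda_1(z/p)^{-1}.\tag{3.1}$$

These are multiplication operators on $F_n$, and they commute with all $T_a$.

**Theorem 3.1.** *For all admissible parameters there are unique $\Psi_a\in Z$ such that $\Psi(z)=\sum_a\Psi_az^{-Na}$ acts on every $F_n$ as $\bar\Lambda_1(z)+\bar\Lambda_2(z)$. We have $\Psi_av_n=0$ for $a>n$, and $\mathrm{lm}(\Psi_av_n)=\xi_a^N$ for $a\le n$.*

*Proof:* Suppose first that $p^N\ne1$. Here we follow [2, Lemma 4.7]. Put $D(x)=(1-x)(1-px)(1-x/p)$ and

$$G(z_1,\dots,z_N)=\prod_{i<j}D(z_j/z_i)f(z_j/z_i)\;T(z_1)\cdots T(z_N).\tag{3.2}$$

Each coefficient of $G$ is a convergent sum of words, as one sees by applying smoothness to $z_N,z_{N-1},\dots$ in turn. By (2.5), on $F_n$,

$$G=\prod_{i<j}D(z_j/z_i)\sum_{\epsilon\in\{1,2\}^N}\ \prod_{\epsilon_i=1,\ \epsilon_j=2}S(z_i/z_j)\ {:}\Lambda_{\epsilon_1}(z_1)\cdots\Lambda_{\epsilon_N}(z_N){:}\,.$$

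The factors $D$ clear all denominators. So on any vector of $F_n$, the series $G$ contains only finitely many negative powers of each $z_i$. By Theorem 2.3(ii), the same holds on every smooth module. The substitution $z_i=\omega^iz$ therefore gives a series with coefficients in $U$.

Under this substitution the factors $D$ are nonzero and the factors $S$ are finite. If $\epsilon$ is not constant, there is an $i$ modulo $N$ with $\epsilon_i=1$ and $\epsilon_{i+1}=2$, and the term contains $S(\omega^{-1})=0$. Dividing by the factors $D$ gives the required $\Psi(z)$.

Now let $p_0$ be an admissible value with $p_0^N=1$. Keep $\omega$ fixed and make $p$ an indeterminate. Over $K=\mathbb C(p)$, the first step gives $\Psi_a=\sum c_AT_A$. By (3.1), the vector $\Psi_av_n$ is regular at $p_0$. By Lemma 2.4, so is every $c_A$. On a given vector of $F_n$ the series is a finite sum, so its value at $p_0$ acts as required.

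Uniqueness and centrality follow from Theorem 2.3(iii), since $[\Psi_a,T_b]$ kills every $v_n$. By (3.1), $\Psi_av_n=0$ for $a>n$. For $a\le n$,

$$\mathrm{top}(\Psi_av_n)=\sum_{b_1+\dots+b_N=Na}\omega^{-\sum_jjb_j}\,\xi_{b_1}\cdots\xi_{b_N},$$

and $\sum b_j^2$ is smallest exactly when all $b_j=a$. □

**Remark.** The proof shows that $\Psi_a=(-1)^{a(N-1)}T_a^N$ plus smaller ordered monomials. For $a\ne0$, these leading terms match the generators found at $t=\infty$ in [2]. At finite $t$ there is also a central zero mode $\Psi_0$, for every $N$.

## 4. The center of $\mathrm{Vir}_{p,q}$

Let $N,N'\in\{1,2,\dots,\infty\}$ be the multiplicative orders of $q$ and $t$. Let $\Psi_a$ and $\Psi'_a$ be the central elements for $\omega=q$ and $\omega=t^{-1}$, respectively. A series is absent if the corresponding order is infinite. Put $L=\mathrm{lcm}(N,N')$, with $L=\infty$ unless both orders are finite.

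A *standard monomial* is a finite product

$$\mu=\prod_a\Psi_a^{\,i_a}\,(\Psi'_a)^{j_a},\qquad\text{where } j_a<L/N'\text{ for all } a \text{ if }L<\infty.$$

Let $\Sigma\subset\mathbb Z_{\ge0}$ be the monoid generated by those of $N,N'$ that are finite. Each element of $\Sigma$ is uniquely of the form $iN+jN'$ with $j$ restricted as above. Hence, with the convention $x^\infty=0$,

$$\prod_{m\ge1}\ \sum_{k\in\Sigma}x^{mk}=\prod_{m\ge1}\frac{1-x^{Lm}}{(1-x^{Nm})(1-x^{N'm})}=\prod_{m:\ \kappa_m=0}\frac1{1-x^m}.\tag{4.1}$$

Thus partitions with all multiplicities in $\Sigma$ are equinumerous with partitions into parts divisible by $N$ or $N'$. This is Holroyd's identity [9].

### 4.1. Singular vectors

Call $x\in V_n$ *singular* if $T_ax=0$ for all $a>n$.

**Theorem 4.1.** *The singular vectors of $V_n$ have the basis $\mu\,T_n^jv_n$, where $j\ge0$ and $\mu$ runs over the standard monomials with all indices less than $n$.*

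*Proof:* On $\mathbb C[u^{\pm1}]\subset F_n$, the $T_a$ with $a>n$ vanish. There $T_n$ acts as multiplication by $u$ if $n>0$, and by $u+u^{-1}$ if $n=0$. So the listed vectors are singular. Since $\mu$ acts by multiplication, Theorem 3.1 shows that their leading monomials are

$$\xi_n^{\,j}\prod_{a<n}\xi_a^{k_a},\qquad j\ge0,\quad k_a\in\Sigma,\tag{4.2}$$

each occurring once. By $(*)$, it remains to show that $\mathrm{lm}(x)$ has the form (4.2) for every singular $x\ne0$.

Let $\bar x=\mathrm{top}(x)$. Taking the component of highest weight in $T(z)x\in z^{-n}F[[z]]$ gives $\Lambda_1(z)\bar x\in z^{-n}F[[z]]$. Cancel the factor $uz^{-n}$ and the first exponential in (2.4). We find that

$$\exp\Big(-\sum_{m>0}\frac{\alpha_m}{m}z^{-m}\Big)\bar x$$

has no negative powers of $z$. Hence $\alpha_m\bar x=0$ for all $m>0$, that is,

$$\bar x\in R\cap F^0,\qquad F^0=\mathbb C[u^{\pm1},\ \alpha_{-m}:\kappa_m=0].$$

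The ring $R\cap F^0$ is graded by weight and level. Let $\mathrm{lm}(x)$ have weight $k$ and level $d$, and replace $\bar x$ by its component of level $d$. Multiplying by a power of $u=\xi_n$, we may assume that $k\ge d$. The monomials of $R$ of this weight and level are

$$\xi_n^{k-\ell}\,\xi_{n-\lambda_1}\cdots\xi_{n-\lambda_\ell},$$

one for each partition $\lambda$ of $d$. They span the whole component of $F$ of weight $k$ and level $d$.

The intersection $X$ of this component with $F^0$ has dimension equal to the number of partitions of $d$ into parts $m$ with $\kappa_m=0$. This is also the number of distinct leading monomials of elements of $X$. But $X$ contains the vectors $u^j\,\mathrm{top}(\mu v_n)$ of weight $k$ and level $d$. Their leading monomials correspond to all $\lambda$ with multiplicities in $\Sigma$. By (4.1) there are no others, so $\mathrm{lm}(x)$ has the form (4.2). □

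### 4.2. Generators and relations

We can now prove the main theorem.

**Theorem 4.2.** *For all admissible $q$ and $t$, the center $Z$ consists of the series $\sum_\mu c_\mu\,\mu$ of standard monomials in which, for each $n$, only finitely many $\mu$ have all indices at most $n$. The coefficients are unique. In particular:*

*(i) If neither $q$ nor $t$ is a root of unity, then $Z=\mathbb C$.*

*(ii) If $q$ is a root of unity and $t$ is not, then $Z=\varprojlim_n\mathbb C[\Psi_a:a\le n]$, with the $\Psi_a$ algebraically independent. The same holds with $q$ and $t$ exchanged and $\Psi'$ in place of $\Psi$.*

*(iii) If both are roots of unity, then the $\Psi_a$ and $\Psi'_a$ together generate $Z$ topologically.*

*Proof:* A standard monomial with an index greater than $n$ kills $v_n$. So these series converge and are central.

Conversely, let $c\in Z$. The vector $cv_{n+1}$ is singular in $V_{n+1}$. By Theorem 4.1,

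$$cv_{n+1}=\sum_{\mu,\,j}c_{\mu,j}\ \mu\,T_{n+1}^jv_{n+1},$$

where the indices of $\mu$ are at most $n$. Apply $\pi$. Since $T_{n+1}v_n=0$, we obtain

$$cv_n=\sum_\mu c_{\mu,0}\,\mu v_n.$$

These $\mu v_n$ have distinct leading monomials, so the coefficients are unique. Compatibility with $\pi$ then shows that they do not depend on $n$. The resulting series agrees with $c$ on every $v_n$, and hence equals $c$. □

Suppose now that $L<\infty$, and put $M=L/N$ and $M'=L/N'$. The group of $L$-th roots of unity is generated by $q$ and $p$. It is therefore the disjoint union of the cosets $p^j\langle q\rangle$, $0\le j<M$. Likewise it is the disjoint union of the cosets $p^j\langle t\rangle$, $0\le j<M'$.

In particular, the difference equation $\phi(pz)+\phi(z/p)=\Psi(z)\phi(z)$ has period $M$. Its discriminant is

$$\Theta(z)=\operatorname{tr}\big(\mathcal L(p^{M-1}z)\cdots\mathcal L(pz)\mathcal L(z)\big),\qquad\mathcal L(z)=\begin{pmatrix}\Psi(z)&-1\\1&0\end{pmatrix}.\tag{4.3}$$

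Define $\Theta'$ in the same way from $\Psi'$ and $M'$.

Let $P_n$ be the polynomial ring in independent variables $\Psi_a,\Psi'_a$, $a\le n$. Let $J_n$ be the ideal generated by the coefficients of $\Theta-\Theta'$, with the variables of index greater than $n$ set to zero.

**Theorem 4.3.** *If $q$ and $t$ are both roots of unity, then $\Theta(z)=\Theta'(z)$ in $Z$, and $Z=\varprojlim_nP_n/J_n$.*

*Proof:* On $F_n$,

$$\mathcal L(z)\binom{\bar\Lambda_1(z/p)}{1}=\bar\Lambda_1(z/p)\binom{\bar\Lambda_1(z)}{1}.$$

So the product in (4.3) has determinant $1$ and the eigenvalue

$$\hat\Lambda(z)=\prod_{j=0}^{M-1}\bar\Lambda_1(p^jz)={:}\prod_{\zeta^L=1}\Lambda_1(\zeta z){:}\,.$$

The last expression is the same for $q$ and for $t^{-1}$. Hence $\Theta=\hat\Lambda+\hat\Lambda^{-1}=\Theta'$.

By Theorem 4.2, it remains to show that the standard monomials span $P_n/J_n$. Associate to each monomial of $P_n$ its image in $R$ under $\Psi_a\mapsto\xi_a^N$ and $\Psi'_a\mapsto\xi_a^{N'}$. The series $\Theta$ equals $\prod_j\Psi(p^jz)$ plus terms with fewer factors. For $a\le n$, its coefficient of $z^{-La}$ is therefore a nonzero multiple of $\Psi_a^M$ plus monomials with smaller image. The same holds for $\Theta'$.

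Modulo $J_n$, we may thus replace $(\Psi'_a)^{M'}$ by a combination of $\Psi_a^M$ and monomials with smaller image. Each replacement preserves the mode. It either lowers the image, or keeps the image and lowers the degree in the $\Psi'$. So the process ends in standard monomials. □

The same leading terms show that the Gentile statistics of [2] persists at every admissible $t$ and every highest weight.

**Corollary 4.4.** *Let $N<\infty$ and $h\in\mathbb C$. The Verma module $M(h)$ is free over $\mathbb C[\Psi_{-1},\Psi_{-2},\dots]$. A basis is given by the vectors $T_A|h\rangle$, $A\le-1$, in which no index occurs $N$ or more times.*

*Proof:* Consider the vectors $\mu\,T_AT_0^jv_0$, with $A$ as stated, $j\ge0$, and $\mu$ a monomial in the $\Psi_a$, $a<0$. Each monomial of $R$ is the leading monomial of exactly one of them, so they form a basis of $V_0$. Now use $T_0^jv_0=(u+u^{-1})^j$ and $M(h)=V_0/(u+u^{-1}-h)V_0$. □

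## 5. The deformed $\mathcal W_r$ algebra

### 5.1. Definition

Let $r\ge2$. We now call $(q,t)$ admissible if $1+p^m+\dots+p^{(r-1)m}\ne0$ for all $m\ge1$. Let $C(x)$ be the tridiagonal matrix of size $r-1$ with

$$C_{kk}=1+x,\qquad C_{k,k-1}=-1,\qquad C_{k,k+1}=-x.$$

Its determinant is $1+x+\dots+x^{r-1}$. So the matrix

$$\kappa(m)=(1-q^m)(1-t^{-m})\,C(p^m)^{-1}$$

is defined, and it is either zero or invertible.

On $F=\mathbb C[u_k^{\pm1},y_{k,-m}:1\le k<r,\ m>0]$, put $y_{k,m}=m\sum_l\kappa_{kl}(m)\,\partial/\partial y_{l,-m}$. Define $Y_k(z)$ by the formula for $\Lambda_1$ in (2.4), with $u_k,y_{k,m}$ in place of $u,\alpha_m$ and the same $n$ for all $k$. Set $Y_0=Y_r=1$. The currents of the deformed $\mathcal W$-algebra [1,5] are

$$T_k(z)=\sum_aT_{k,a}z^{-a}=\sum_{i_1<\dots<i_k}{:}\Lambda_{i_1}(z)\Lambda_{i_2}(pz)\cdots\Lambda_{i_k}(p^{k-1}z){:}\,,\tag{5.1}$$

$$\Lambda_i(z)={:}Y_i(p^{1-i}z)\,Y_{i-1}(p^{1-i}z)^{-1}{:}\,,\qquad1\le i\le r .$$

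Put $f_{kl}(x)=\exp\sum_{m>0}\kappa_{kl}(m)x^m/m$. Then $Y_k(z)Y_l(w)=f_{kl}(w/z)^{-1}{:}Y_k(z)Y_l(w){:}$, and (2.5) holds with $f=f_{11}$.

Give $u_k$ and $T_{k,a}$ the weight $k(r-k)$. Then $\Lambda_i$ has weight $r+1-2i$, so $T_k$ equals $Y_k$ plus terms of lower weight. Only $\Lambda_1$ and $\Lambda_r$ carry powers of $z$ in their zero modes, namely $z^{-n}$ and $z^n$. Hence the $T_{k,a}$ with $a>n$ vanish on the vectors of level zero. On these vectors $T_{k,n}$ acts as multiplication by a Laurent polynomial with top term $u_k$.

We use the quadratic relations of Odake [10, Section 2.2]. His current $W^k(p^{(k-1)/2}z)$ is our $T_k(z)$, with the labels of the $\Lambda_i$ reversed. His result has the following form. Let $q,p$ be indeterminates, $K=\mathbb C(q,p^{1/2})$, $n=0$ and $k\le l$. Then each coefficient of

$$f_{kl}(w/z)T_k(z)T_l(w)-f_{lk}(z/w)T_l(w)T_k(z)\tag{5.2}$$

is a $K$-linear combination of modes of normal products of $T_{k-j}$ and $T_{l+j}$, where $j\ge1$ and $T_0=T_r=1$. Each such mode is a sum of products of two modes, in either order, in which the total index is fixed and the index on the right is bounded below.

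These sums converge on smooth modules. By strict concavity of $k(r-k)$, they have smaller weight than $T_kT_l$. The relations also hold for $n>0$. Indeed, they are identities between normally ordered monomials in the $Y_k^{\pm1}$ and their logarithmic derivatives at the points $p^iz$. Distinct such monomials are linearly independent over $K$, so the identities survive the substitution $Y_k(z)\mapsto z^{-n}Y_k(z)$.

Section 2 now applies over $K$, with the following changes.

- Order the generators $T_{k,a}$ first by $a$ and then by $k$.
- Define $\xi_{k,a}$ by $Y_k(z)v_n=\sum_a\xi_{k,a}z^{-a}$. Order monomials by weight, then by $\sum a_i^2$ as before, then lexicographically.
- In Lemma 2.1, use induction on the weight. If $T_{k,a}>T_{l,b}$, then in the coefficient of (5.2) containing $T_{k,a}T_{l,b}$ as its first term, every other word has a right-hand factor larger than $T_{l,b}$.
- In Lemma 2.2, replace $f$ by the appropriate $f_{kl}$.

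In particular, the relations can be rewritten as

$$\sum_{j\ge0}\big(f_{kl,j}\,T_{k,a-j}T_{l,b+j}-f_{lk,j}\,T_{l,b-j}T_{k,a+j}\big)=\sum_Ad_A\,T_A,\tag{5.3}$$

where the $T_A$ are ordered monomials of smaller weight. The coefficients in [10] can have poles when $p$ is a root of unity. By Lemma 2.4, applied to the left side of (5.3) acting on $v_n$, the $d_A$ are regular at every admissible point.

We take (5.3) as the defining relations of $\mathcal W_r$ at all admissible parameters, and define smooth modules, $U$ and $Z$ as before. The $F_n$ are modules by specialization, and Section 2 holds again with the same changes. In particular, the currents (5.1) realize $U$ faithfully on the modules $F_n$.

### 5.2. Central elements

**Theorem 5.1.** *Let $\omega\in\{q,t^{-1}\}$ have finite order $N$, and define $\bar\Lambda_i$ as in Section 3. For $1\le k<r$ there are $\Psi_{k,a}\in Z$ such that, on every $F_n$,*

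$$\Psi_k(z)=\sum_a\Psi_{k,a}z^{-Na}=\sum_{i_1<\dots<i_k}\bar\Lambda_{i_1}(z)\bar\Lambda_{i_2}(pz)\cdots\bar\Lambda_{i_k}(p^{k-1}z).\tag{5.4}$$

*We have $\Psi_{k,a}v_n=0$ for $a>n$, and $\mathrm{lm}(\Psi_{k,a}v_n)=\xi_{k,a}^N$ for $a\le n$.*

*Proof:* By the specialization argument of Theorem 3.1, we may take $p$ to be an indeterminate. Let $\Lambda_I$ be the term of (5.1) indexed by $I=(i_1<\dots<i_k)$. By (2.5),

$$f_{kk}(w/z)\Lambda_I(z)\Lambda_J(w)=c_{IJ}(w/z)\,{:}\Lambda_I(z)\Lambda_J(w){:}\,,\qquad c_{IJ}(x)=\prod_{b,b'=1}^k\frac{g_{i_bj_{b'}}(p^{b'-b}x)}{g_{bb'}(p^{b'-b}x)}.$$

Thus $c_{II}=1$, and $c_{IJ}$ is a product of integer powers of the functions $S(p^jx)$. The exponent of $S(x)$ is

$$e(I,J)=\#\{b:i_b>j_b\}-\#\{b<k:i_b\ge j_{b+1}\},$$

and the exponent of $S(x/p)$ is $e(J,I)$.

The second set is contained in the first. It does not contain the largest element of the first, because $i_b\ge j_{b+1}$ implies $i_{b+1}>j_{b+1}$. Hence $e(I,J)\ge0$, with equality only if $I\le J$ componentwise.

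At an $N$-th root of unity $x\ne1$, all $S(p^jx)$ are finite. The only zeros there are those of $S(x)$ at $\omega^{-1}$ and of $S(x/p)$ at $\omega$. So the $c_{IJ}$ are regular at these points, and they have a common denominator $D$ that does not vanish there.

Form (3.2) with this $D$ and with $f_{kk}$, $T_k$ in place of $f$, $T$. Substitute $z_i=\omega^iz$ as before. The term indexed by $I_1,\dots,I_N$ carries the factor $\prod_{i<j}c_{I_iI_j}(\omega^{j-i})$. For $N>1$, the pairs $(i,i+1)$ and $(1,N)$ show that this factor vanishes unless

$$I_1\ge I_2\ge\dots\ge I_N\ge I_1 .$$

Only the terms with all $I_i$ equal survive, and they give (5.4). The top term of (5.4) is ${:}\prod_jY_k(\omega^jz){:}$. The remaining assertions follow as in Theorem 3.1. □

### 5.3. The center

Define standard monomials in the $\Psi_{k,a}$ and $\Psi'_{k,a}$ by imposing the condition of Section 4 for each pair $(k,a)$.

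Suppose that $L<\infty$. For a series $g$ in $z^N$, put $[g]=\mathrm{diag}(g(z),g(pz),\dots,g(p^{M-1}z))$. Let $\tau$ be the cyclic permutation matrix with $\tau[g(z)]=[g(pz)]\tau$. With $\Psi_0(z)=\Psi_r(z)=1$, define $\Theta_k(z)$ by

$$\det\Big(\sum_{k=0}^r\lambda^k[\Psi_k]\,\tau^k\Big)=\sum_{k=0}^r(-1)^{(M-1)k}\lambda^{Mk}\,\Theta_k(z).\tag{5.5}$$

Define $\Theta'_k$ in the same way from $\Psi'_k$ and $M'$.

**Theorem 5.2.** *For every $r\ge2$ and all admissible $q,t$, Theorem 4.2 holds for $\mathcal W_r$, with generators $\Psi_{k,a}$ and $\Psi'_{k,a}$. If both parameters are roots of unity, Theorem 4.3 holds with the relations $\Theta_k(z)=\Theta'_k(z)$, $1\le k<r$.*

*Proof:* Let $x\in V_n$ be nonzero and killed by all $T_{k,a}$ with $a>n$. As in Theorem 4.1, $\mathrm{top}(x)$ is killed by all $y_{k,m}$ with $m>0$. Since $\kappa(m)$ is zero or invertible, $\mathrm{top}(x)$ involves only those $y_{k,-m}$ for which $N$ or $N'$ divides $m$.

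The ring $R\cap F^0$ is now the tensor product of $r-1$ copies of the ring in Theorem 4.1. Grade each factor separately and apply (4.1) to each. It follows that the exponent of $\xi_{k,a}$ in $\mathrm{lm}(x)$ lies in $\Sigma$ for all $a<n$. Hence the singular vectors have the basis $\mu\prod_kT_{k,n}^{j_k}v_n$, where $\mu$ is standard with indices $a<n$. The proof of Theorem 4.2 now applies without change.

For the relations, (5.4) gives on $F_n$

$$\sum_k\lambda^k[\Psi_k]\tau^k=(1+\lambda[\bar\Lambda_1]\tau)\cdots(1+\lambda[\bar\Lambda_r]\tau).$$

The $i$-th factor has determinant $1+(-1)^{M-1}\lambda^M\hat\Lambda_i$, where $\hat\Lambda_i(z)={:}\prod_{\zeta^L=1}\Lambda_i(\zeta z){:}$. So $\Theta_k$ and $\Theta'_k$ both equal the $k$-th elementary symmetric function of the $\hat\Lambda_i$.

Expanding (5.5) writes $\Theta_k$ as a signed sum of products $\prod_j\Psi_{l_j}(p^jz)$ with $\sum_jl_j=Mk$. By strict concavity, the unique term of highest weight is $\prod_j\Psi_k(p^jz)$. The same holds for $\Theta'_k$. This is all that the reduction to standard monomials in Theorem 4.3 requires. □

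## 6. Discussion

When exactly one parameter is a root of unity, Theorems 4.2 and 5.2 identify the center with the functions on the space of difference operators $\sum_k\Psi_k(z)\tau^k$, where $\tau$ is the shift $z\mapsto pz$ and the coefficients are Laurent series in $z^N$. This is the commutative algebra underlying the classical deformed $\mathcal W$-algebra of [7], with shift $p^N$. When both parameters are roots of unity, the center consists of the functions on pairs of such operators with the same spectral curve.

Three limitations should be stated. First, we have not treated the algebras obtained by taking limits, either $t\to\infty$ or towards inadmissible $p$. Second, our completion is the one that acts on all smooth modules. There is a larger graded completion that acts only on modules of highest weight type, and we have not determined its center. Third, the results are confined to type $A$. For the other algebras $\mathcal W_{q,t}[\mathfrak g]$ of [3,8], the argument of Section 4 would require generators satisfying relations of the form (5.3), together with an analogue of Theorem 5.1 at all values of the parameters.
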